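\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\into}{\hookrightarrow}

\title{Symplectic capacities recognize four-dimensional\\ convex toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the recognition problem for convex toric domains in dimension four: if all
symplectic capacities agree on two of them, then they coincide up to exchanging the
coordinates. No genericity or smoothness is assumed. We also solve the embedding problem
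between all convex toric domains close to a given one, under a condition on its slopes at
the axes: an embedding exists only if there is an inclusion. A family of examples shows
that this condition is necessary. The proofs apply embedded contact homology to long orbit
sets for which Hutchings' genus inequality is forced to be an equality.
\end{abstract}

\section{Introduction}

Capacities are the basic measurements by which symplectic manifolds are compared. Write
$X\into X'$ if $X$ admits a symplectic embedding into $X'$. In this paper a
\textbf{symplectic capacity} is a map $c$ from symplectic four-manifolds to $[0,\infty]$
with two properties:
\begin{itemize}
\item[(1)] $X\into X'$ implies $c(X)\le c(X')$;
\item[(2)] $c(X,r\omega)=r\,c(X,\omega)$ for every $r>0$.
\end{itemize}
Cieliebak, Hofer, Latschev and Schlenk \cite{CHLS} asked whether these numbers, taken all
together, determine the manifold. For domains in $\R^4$ their question reads as follows.

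\begin{question}[recognition problem]\label{q}
Suppose that every symplectic capacity takes the same value on two star-shaped domains.
Are their interiors symplectomorphic?
\end{question}

The familiar sequences of capacities are not enough. The polydisk $P(1,1)$ and the
ellipsoid $E(1,2)$ have the same volume and the same ECH capacities \cite{H11}, and
Kerman--Liang \cite{KL} showed that volume and the Gutt--Hutchings capacities do not form a
complete invariant either. Guggisberg--Ziltener \cite{GZ} proved a recognition theorem for
manifolds with a boundary component of negative helicity, a class which contains no
star-shaped domain. Hutchings \cite{Hgen} showed, using barcodes, that \emph{generic} convex
toric domains in $\R^4$ with symplectomorphic interiors agree up to a reflection. That
argument needs a symplectomorphism to start from. Equality of capacities only provides
unrelated embeddings of each domain into dilates of the other, see also
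\cite[Remark 1.4]{DGRZ}.

We answer Question \ref{q} for all convex toric domains. Call a set $K\subset\R^2_{\ge0}$
\textbf{down-closed} if it contains $[0,x]\times[0,y]$ whenever it contains $(x,y)$. A
\textbf{convex region} is a compact, convex, down-closed set $\Omega$ with nonempty
interior. It defines the \textbf{convex toric domain}
\[
X_\Omega=\{(z_1,z_2)\in\C^2\mid(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}.
\]
We denote by $a_\Omega$ and $b_\Omega$ the maxima of $x$ and $y$ on $\Omega$, and by
$\Omega^*$ the reflection of $\Omega$ in the diagonal. Exchanging $z_1$ and $z_2$ maps
$X_\Omega$ symplectically onto $X_{\Omega^*}$.

\begin{theorem}\label{thm:rec}
For convex regions $\Omega$ and $\Omega'$ the following are equivalent.
\begin{itemize}
\item[(i)] $c(X_\Omega)=c(X_{\Omega'})$ for every symplectic capacity $c$.
\item[(ii)] $X_\Omega\into X_{r\Omega'}$ and $X_{\Omega'}\into X_{r\Omega}$ for every $r>1$.
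\item[(iii)] $\Omega'=\Omega$ or $\Omega'=\Omega^*$.
\end{itemize}
\end{theorem}

Our second result concerns a single embedding. ECH capacities decide when a concave toric
domain embeds into a convex one \cite{CG}, but they do not when the source is convex.
There, inclusions are known to be optimal in various special families, see
\cite{H16,MST,HZ}. Hutchings--Roy--Weiler--Yao \cite[Theorem 1.17]{HRWY} proved that they
are optimal among embeddings which come equipped with two ``anchors'', that is, suitable
symplectic surfaces in the complement. We show that for nearby domains no such hypothesis
is needed. Say that $\Omega$ is \textbf{two-sided} if
\begin{equation}\label{eq:two}
\max_{(x,y)\in\Omega}(x+y)>\max(a_\Omega,b_\Omega).
\end{equation}
This means that the outer boundary is flatter than slope $-1$ at the $y$-axis and steeper
than slope $-1$ at the $x$-axis. It holds for all polydisks, for all regions meeting the
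axes at right angles, and for all regions with $\Omega=\Omega^*$ other than those of balls.

\begin{theorem}\label{thm:local}
A convex region $\Omega_0$ is two-sided if and only if there is $r>1$ with the following
property. For all convex regions $\Omega\supset r^{-1}\Omega_0$ and
$\Omega'\subset r\Omega_0$,
\begin{equation}\label{eq:incl}
X_\Omega\into X_{\Omega'}\quad\Longleftrightarrow\quad
\Omega\subset\Omega'\ \text{ or }\ \Omega^*\subset\Omega'.
\end{equation}
\end{theorem}

Near the cube we obtain an explicit and optimal range.

\begin{theorem}\label{thm:cube}
The equivalence \eqref{eq:incl} holds for all convex regions with $[0,1]^2\subset\Omega$
and $a_{\Omega'}+b_{\Omega'}<3$. The number $3$ cannot be replaced by a larger one.
\end{theorem}

We use the same tool as Gutt--Pereira--Ramos \cite[Section 5]{GPR}. They bound the cube
capacity by applying Hutchings' criterion \cite{H16} to orbit sets whose size tends to
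infinity, and reading off its genus inequality in the limit. We also let the size tend to
infinity, but we choose the orbit sets so that the genus inequality has no room to be
strict. All the holomorphic curves are then cylinders, and the limit recovers the whole
moment region instead of one number. We make no claim about Question \ref{q} for domains
which are not convex toric.

Section 2 introduces rigid generators and proves Theorem \ref{thm:rec}. Section 3 proves
the rigidity statements in Theorems \ref{thm:local} and \ref{thm:cube}, and Section 4 gives
the examples showing that they are sharp. Section 5 establishes the form of Hutchings'
criterion used in Sections 2 and 3.

\section{A rigidity condition for generators}

Write $|K|$ for the area of a compact convex set $K\subset\R^2$, and let
\[
\langle K,K'\rangle=|K+K'|-|K|-|K'|
\]
be twice the mixed area. This pairing is symmetric. In each variable it is Minkowski linear,
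monotone under inclusion and continuous. Minkowski's inequality states that
\begin{equation}\label{eq:mink}
\langle K,K'\rangle^2\ge4\,|K|\,|K'|,
\end{equation}
and for sets with nonempty interior equality holds only if they are homothetic
\cite[Chapters 5 and 7]{Sch}. For relatively prime integers $p,q\ge0$, let $T_{p,q}$ be the
convex hull of $(0,0)$, $(p,0)$ and $(0,q)$. If $K$ is down-closed, then
\begin{equation}\label{eq:supp}
\langle T_{p,q},K\rangle=\max_{(x,y)\in K}(qx+py).
\end{equation}

Following \cite{H16}, a \textbf{generator} is a finite commutative product $\Lambda$ of
symbols $e_{p,q}$ and $h_{p,q}$, in which no $h_{p,q}$ is repeated and $h_{1,0},h_{0,1}$ do
not occur. Let $m(\Lambda)$ be the number of factors and $h(\Lambda)$ the number of factors
of type $h$. We call $\Lambda$ \textbf{elliptic} if $h(\Lambda)=0$.

Let $P_\Lambda$ be the Minkowski sum of the sets $T_{p,q}$ over all factors. It is a
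down-closed lattice polygon, possibly degenerate. Its outer boundary runs from a point
$(0,y(\Lambda))$ to a point $(x(\Lambda),0)$, with one step $(p,-q)$ for each factor. Every
down-closed convex lattice polygon comes from a unique elliptic generator. With
$N(\Lambda)$ the number of lattice points in $P_\Lambda$, define
\begin{align*}
I(\Lambda)&=2(N(\Lambda)-1)-h(\Lambda), &
A_\Omega(\Lambda)&=\langle P_\Lambda,\Omega\rangle,\\
\kappa(\Lambda)&=x(\Lambda)+y(\Lambda)-h(\Lambda)/2, &
Q(\Lambda_1,\Lambda_2)&=\langle P_{\Lambda_1},P_{\Lambda_2}\rangle.
\end{align*}
Here $I$ and $A_\Omega$ are the \textbf{index} and the \textbf{action} of \cite{H16}. The
quantities $A_\Omega$, $\kappa$, $m$, $h$ are additive under products. Pick's formula gives
\begin{equation}\label{eq:pick}
I(\Lambda)=2|P_\Lambda|+x(\Lambda)+y(\Lambda)+m(\Lambda)-h(\Lambda).
\end{equation}
Hence there are finitely many generators of each index, nonempty generators have positive
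index, and
\begin{equation}\label{eq:prod}
I(e_{p,q})=pq+p+q+1,\qquad
I(\Lambda_1\Lambda_2)=I(\Lambda_1)+I(\Lambda_2)+2Q(\Lambda_1,\Lambda_2).
\end{equation}
From \eqref{eq:supp} we get
\begin{equation}\label{eq:Q}
Q(e_{p,q},e_{p',q'})=\max(pq',qp'),\quad
Q(e_{1,0},\Lambda)=y(\Lambda),\quad Q(e_{0,1},\Lambda)=x(\Lambda).
\end{equation}
Let $\Lambda^*$ be obtained by exchanging $p$ and $q$ in every factor. This operation
preserves $I$, $\kappa$, $m$ and $Q$, and $A_{\Omega^*}(\Lambda^*)=A_\Omega(\Lambda)$.

We write $\Omega\preceq\Omega'$ if $X_\Omega\into X_{r\Omega'}$ for all $r>1$. The following
statement is the only input from holomorphic curves. For a single generator, (a) and (b) are
due to Hutchings \cite{H16} and Choi \cite{Choi}. The proof is given in Section 5.

\begin{theorem}\label{thm:ech}
Let $\Omega\preceq\Omega'$ and let $\mathcal F$ be a finite set of nonempty elliptic
generators. There is a set $\mathcal R$ of pairs $(\Gamma',\Gamma)$ of nonempty generators,
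with $\Gamma'$ elliptic, such that:
\begin{itemize}
\item[(a)] Every $(\Gamma',\Gamma)\in\mathcal R$ satisfies
\[
I(\Gamma)=I(\Gamma'),\qquad A_\Omega(\Gamma)\le A_{\Omega'}(\Gamma'),\qquad
\kappa(\Gamma)\ge\kappa(\Gamma')+m(\Gamma')-1.
\]
\item[(b)] For each $\Lambda'\in\mathcal F$ there are pairs
$(\Gamma_1',\Gamma_1),\dots,(\Gamma_n',\Gamma_n)\in\mathcal R$, possibly repeated, such
that $\Lambda'=\Gamma_1'\cdots\Gamma_n'$, the product $\Lambda=\Gamma_1\cdots\Gamma_n$ is a
generator with $I(\Lambda)=I(\Lambda')$, and $Q(\Gamma_i,\Gamma_j)=Q(\Gamma_i',\Gamma_j')$
for all $i\ne j$.
\item[(c)] If $(\Gamma_1',\Gamma_1)$ and $(\Gamma_2',\Gamma_2)$ are different elements of
$\mathcal R$ and $\Gamma_1$ is elliptic, then
$Q(\Gamma_1,\Gamma_2)\le Q(\Gamma_1',\Gamma_2')$.
\end{itemize}
\end{theorem}

Hutchings observed that (a) prevents $x+y$ from decreasing as one passes from $\Lambda'$ to
$\Lambda$. We look at the generators for which it cannot increase.

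\begin{definition}
The \textbf{weight} of a generator is the pair $w(\Lambda)=(\kappa(\Lambda),m(\Lambda))$,
and weights are ordered lexicographically. A nonempty elliptic generator $\Lambda_0$ is
\textbf{rigid} for $(\Omega,\Omega')$ if every generator $\Lambda$ with
$I(\Lambda)=I(\Lambda_0)$ and $A_\Omega(\Lambda)\le A_{\Omega'}(\Lambda_0)$ satisfies
$w(\Lambda)\le w(\Lambda_0)$.
\end{definition}

\begin{lemma}\label{lem:rigid}
In Theorem \ref{thm:ech}, suppose that $\Lambda_0\in\mathcal F$ is rigid for
$(\Omega,\Omega')$, and let $(\Gamma_i',\Gamma_i)$ be the pairs given by (b) for
$\Lambda_0$. Then each $\Gamma_i'$ is a single symbol. Moreover, either
$\Gamma_i=\Gamma_i'$ for all $i$, or $\Gamma_i=(\Gamma_i')^*$ for all $i$.
\end{lemma}

\begin{proof}
The product $\Lambda=\Gamma_1\cdots\Gamma_n$ has the same index as $\Lambda_0$, and
$A_\Omega(\Lambda)\le A_{\Omega'}(\Lambda_0)$ by (a). Therefore
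\begin{align*}
\kappa(\Lambda_0)&\ge\kappa(\Lambda) &&[\text{since $\Lambda_0$ is rigid}]\\
&\ge\kappa(\Lambda_0)+\textstyle\sum_i(m(\Gamma_i')-1) &&[\text{by (a)}]\\
&\ge\kappa(\Lambda_0) &&[\text{since each $\Gamma_i'$ is nonempty}].
\end{align*}
So $m(\Gamma_i')=1$ and $\kappa(\Gamma_i)=\kappa(\Gamma_i')$ for all $i$, and
$n=m(\Lambda_0)$. The first components of the two weights agree, so rigidity gives
$m(\Lambda)\le n$. Hence $m(\Gamma_i)=1$ for all $i$. Since $I(\Gamma_i)=I(\Gamma_i')$ is
even, $\Gamma_i$ is elliptic.

Write $\Gamma_i'=e_{p,q}$ and $\Gamma_i=e_{u,v}$. Equality of $\kappa$ gives $u+v=p+q$, and
then equality of the indices and \eqref{eq:prod} give $uv=pq$. Thus $\Gamma_i$ equals
$\Gamma_i'$ or $(\Gamma_i')^*$.

If the last assertion fails, there are $i\neq j$ with
\[
\Gamma_i'=\Gamma_i=e_{p,q},\qquad\Gamma_j'=e_{p',q'},\qquad\Gamma_j=e_{q',p'},
\]
where $p\ne q$ and $p'\ne q'$. By (b) and \eqref{eq:Q} we have
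$\max(pq',qp')=\max(pp',qq')$. But one of these four products, namely
$\max(p,q)\max(p',q')$, is strictly larger than the other three, and it appears on only one
side. This is a contradiction.
\end{proof}

Rigid generators will be found among action minimizers. For $k\ge1$ set
\[
c_k(\Omega)=\min\{A_\Omega(\Lambda)\mid\Lambda\text{ elliptic},\ N(\Lambda)\ge k+1\}.
\]
These are the ECH capacities of $X_\Omega$, although we only use the formula. Since
$P_\Lambda$ contains the segments $x(\Lambda)T_{1,0}$ and $y(\Lambda)T_{0,1}$,
\begin{equation}\label{eq:bdd}
A_\Omega(\Lambda)\ge\max\big(b_\Omega\,x(\Lambda),\,a_\Omega\,y(\Lambda)\big).
\end{equation}
So only finitely many generators have action below a given bound. Consequently the minimum
exists and $c_k(\Omega)\to\infty$. Replacing each $h_{p,q}$ by $e_{p,q}$ changes neither
$A_\Omega$ nor $N$, so the minimum may also be taken over all generators. In (b) we have
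$N(\Lambda)\ge N(\Lambda')$, and therefore
\begin{equation}\label{eq:mono}
\Omega\preceq\Omega'\quad\Longrightarrow\quad c_k(\Omega)\le c_k(\Omega').
\end{equation}

Call $k$ a \textbf{jump} of $\Omega$ if $c_k(\Omega)<c_{k+1}(\Omega)$. There are infinitely
many jumps. For a jump $k$, let
\[
S_k(\Omega)=\{\Lambda\mid I(\Lambda)=2k,\ A_\Omega(\Lambda)\le c_k(\Omega)\}.
\]
A generator with $N\ge k+2$ has action greater than $c_k(\Omega)$, and a generator of index
$2k$ has $N=k+1+h/2$. Hence $S_k(\Omega)$ is exactly the finite nonempty set of elliptic
generators which attain the minimum $c_k(\Omega)$, and all of them have $N=k+1$.

The next lemma is a version of the isoperimetric argument by which ECH capacities detect
volume, compare \cite{H11,H22}.

\begin{lemma}\label{lem:shape}
For each jump $k$ choose $\Lambda_k\in S_k(\Omega)$, and put $t_k=\sqrt{(k+1)/|\Omega|}$.
Then $t_k^{-1}P_{\Lambda_k}\to\Omega$ in the Hausdorff metric as $k\to\infty$.
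\end{lemma}

\begin{proof}
If $(x,y)\in t_k\Omega$, then $(\lfloor x\rfloor,\lfloor y\rfloor)\in t_k\Omega$. So
$t_k\Omega$ contains at least $|t_k\Omega|=k+1$ lattice points. Their convex hull is a
down-closed lattice polygon inside $t_k\Omega$, whence
\[
A_\Omega(\Lambda_k)=c_k(\Omega)\le\langle t_k\Omega,\Omega\rangle=2t_k|\Omega|.
\]
By \eqref{eq:bdd}, $x(\Lambda_k)+y(\Lambda_k)=O(t_k)$. Thus the sets
$t_k^{-1}P_{\Lambda_k}$ are uniformly bounded. Since $m\le x+y$, formula \eqref{eq:pick}
gives $|P_{\Lambda_k}|\ge k-O(t_k)$.

By Blaschke's selection theorem it suffices to identify the limit $K$ of a convergent
subsequence. The estimates above show that $\langle K,\Omega\rangle\le2|\Omega|$ and
$|K|\ge|\Omega|$. So equality holds in \eqref{eq:mink} and $|K|=|\Omega|$, which makes $K$ a
translate of $\Omega$. Both coordinates have minimum $0$ on both sets, so $K=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
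Clearly (iii) implies (i). The function $c(X)=\inf\{r\mid X\into X_{r\Omega'}\}$ is a
capacity, and $c(X_{\Omega'})=1$ because embeddings preserve volume. So (i) gives
$c(X_\Omega)=1$, that is, $\Omega\preceq\Omega'$. By symmetry, (i) implies (ii).

Assume (ii). Comparing volumes gives $|\Omega|=|\Omega'|$, and \eqref{eq:mono} gives
$c_k(\Omega)=c_k(\Omega')$ for all $k$. In particular the two regions have the same jumps.
Fix a jump $k$, and choose $\Lambda_0$ of largest weight in $S_k(\Omega)\cup S_k(\Omega')$.

Suppose that $\Lambda_0\in S_k(\Omega')$. Any generator $\Lambda$ of index $2k$ with
$A_\Omega(\Lambda)\le A_{\Omega'}(\Lambda_0)=c_k(\Omega)$ lies in $S_k(\Omega)$. So
$\Lambda_0$ is rigid for $(\Omega,\Omega')$. Apply Theorem \ref{thm:ech} with
$\mathcal F=\{\Lambda_0\}$. The generator $\Lambda$ in (b) lies in $S_k(\Omega)$, and by
Lemma \ref{lem:rigid} it equals $\Lambda_0$ or $\Lambda_0^*$. If instead
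$\Lambda_0\in S_k(\Omega)$, we argue in the same way using $\Omega'\preceq\Omega$. In both
cases
\[
S_k(\Omega')\cap S_k(\Omega)\ne\emptyset\qquad\text{or}\qquad
S_k(\Omega')\cap S_k(\Omega^*)\ne\emptyset.
\]
One of these alternatives holds for infinitely many $k$. The numbers $t_k$ are the same for
the three regions. By Lemma \ref{lem:shape}, the rescaled polygons of the common minimizers
converge to $\Omega'$, and also to $\Omega$ or to $\Omega^*$ respectively. This proves
(iii).
\end{proof}

Theorem \ref{thm:rec} has a stable form. The coarse symplectic Banach--Mazur distance, see
\cite{DGRZ}, is
\[
d_c(\Omega,\Omega')=\inf\{\log r\mid X_\Omega\into X_{r\Omega'}\text{ and }
X_{\Omega'}\into X_{r\Omega}\}.
\]

\begin{corollary}
On the set of convex regions modulo reflection, $d_c$ is a metric which induces the
Hausdorff topology.
\end{corollary}

\begin{proof}
Nondegeneracy is Theorem \ref{thm:rec}. If $\Omega_j\to\Omega$ in the Hausdorff metric and
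$r>1$, then $r^{-1}\Omega\subset\Omega_j\subset r\Omega$ for large $j$. So
$d_c(\Omega_j,\Omega)\to0$.

Conversely, let $d_c(\Omega_j,\Omega)\to0$. Then $|\Omega_j|\to|\Omega|$, and by
\eqref{eq:mono} the numbers $c_1(\Omega_j)=\min(a_{\Omega_j},b_{\Omega_j})$ converge to
$c_1(\Omega)>0$. Since $a_{\Omega_j}b_{\Omega_j}\le2|\Omega_j|$, the regions $\Omega_j$ are
uniformly bounded. Every subsequential limit is a convex region at distance zero from
$\Omega$, hence equals $\Omega$ or $\Omega^*$.
\end{proof}

\begin{remark}
Both embeddings are needed in (ii), even for domains of equal volume. Indeed, $E(1,2)$
embeds into $P(r,r)$ for all $r>1$, see \cite{FM}.
\end{remark}

\section{The embedding problem near a two-sided domain}

Say that a generator is \textbf{two-sided} if it has a factor with $p>q$ and a factor with
$p<q$. A step $(p,-q)$ changes $x+y$ by $p-q$. So $\Lambda$ is two-sided whenever
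$P_\Lambda$ satisfies \eqref{eq:two}.

In the next proof, a two-sided rigid generator is used to produce cylinders over the two
coordinate axes. The idea that two such cylinders force an inclusion, by positivity of
intersections, is that of \cite{HRWY}.

\begin{proposition}\label{prop:incl}
Suppose that $\Omega\preceq\Omega'$ and that some two-sided generator $\Lambda_0$ is rigid
for $(\Omega,\Omega')$. Then $\Omega\subset\Omega'$ or $\Omega^*\subset\Omega'$.
\end{proposition}

\begin{proof}
Fix $M\ge1$ and apply Theorem \ref{thm:ech} to
\[
\mathcal F=\{\Lambda_0\}\cup\{e_{p,q}\mid p+q\le M\}.
\]
A single symbol has only one factorization. So by (b), each $e_{p,q}\in\mathcal F$ is the
first entry of a pair in $\mathcal R$.

Suppose first that the first alternative of Lemma \ref{lem:rigid} holds. Then $\mathcal R$
contains pairs $(e_{p_1,q_1},e_{p_1,q_1})$ and $(e_{p_2,q_2},e_{p_2,q_2})$ with $p_1>q_1$
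and $p_2<q_2$.

The only generators of index $2$ are $e_{1,0}$ and $e_{0,1}$. If $(e_{1,0},e_{0,1})$ were in
$\mathcal R$, then (c) and \eqref{eq:Q} would give
\[
p_1=Q(e_{0,1},e_{p_1,q_1})\le Q(e_{1,0},e_{p_1,q_1})=q_1,
\]
which is false. Hence $(e_{1,0},e_{1,0})\in\mathcal R$. Using $p_2<q_2$ in the same way, we
find that $(e_{0,1},e_{0,1})\in\mathcal R$.

Now let $(e_{p,q},\Gamma)\in\mathcal R$ with $p,q>0$. Applying (c) to this pair and each of
the two pairs just found gives $y(\Gamma)\le q$ and $x(\Gamma)\le p$. On the other hand, (a)
gives $x(\Gamma)+y(\Gamma)\ge p+q$. So $x(\Gamma)=p$ and $y(\Gamma)=q$, and $P_\Gamma$
contains $T_{p,q}$. Therefore
\begin{align*}
\max_\Omega\,(qx+py)&\le A_\Omega(\Gamma)&&[\text{by \eqref{eq:supp} and monotonicity}]\\
&\le A_{\Omega'}(e_{p,q})&&[\text{by (a)}]\\
&=\max_{\Omega'}\,(qx+py)&&[\text{by \eqref{eq:supp}}].
\end{align*}
This holds for all relatively prime $p,q>0$ with $p+q\le M$.

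If the second alternative of Lemma \ref{lem:rigid} holds, replace $\Omega$ by $\Omega^*$ and
each pair $(\Gamma',\Gamma)$ by $(\Gamma',\Gamma^*)$. This preserves (a), (b) and (c), so we
obtain the same inequalities for $\Omega^*$.

One of the two cases occurs for infinitely many $M$. A convex region is the intersection of
the quadrant with its supporting half-planes whose normals are positive integer vectors.
Hence $\Omega\subset\Omega'$ or $\Omega^*\subset\Omega'$.
\end{proof}

The implication from right to left in \eqref{eq:incl} always holds, so below we only need
the other one.

\begin{proof}[Proof of Theorem \ref{thm:local} for two-sided $\Omega_0$]
Condition \eqref{eq:two} is open and scale invariant. By Lemma \ref{lem:shape}, there is a
jump $k$ of $\Omega_0$ such that all elements of $S_k(\Omega_0)$ are two-sided. Let
$\Lambda_0$ be one of largest weight. There are finitely many generators of index $2k$, so
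we can choose $r>1$ such that those outside $S_k(\Omega_0)$ satisfy
$A_{\Omega_0}(\Lambda)>r^2c_k(\Omega_0)$.

Let $\Omega\supset r^{-1}\Omega_0$ and $\Omega'\subset r\Omega_0$. If $I(\Lambda)=2k$ and
$A_\Omega(\Lambda)\le A_{\Omega'}(\Lambda_0)$, then
\[
A_{\Omega_0}(\Lambda)\le rA_\Omega(\Lambda)\le rA_{\Omega'}(\Lambda_0)\le r^2c_k(\Omega_0).
\]
So $\Lambda\in S_k(\Omega_0)$ and $w(\Lambda)\le w(\Lambda_0)$. Thus $\Lambda_0$ is rigid for
$(\Omega,\Omega')$, and Proposition \ref{prop:incl} applies.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:cube}]
The generator $\Lambda_0=e_{1,0}e_{0,1}$ is two-sided and has index $6$. It satisfies
$A_{\Omega'}(\Lambda_0)=a_{\Omega'}+b_{\Omega'}<3$. The other generators of index $6$ are
$e_{1,0}^3$, $e_{2,1}$, $e_{1,2}$ and $e_{0,1}^3$. Each of them has
\[
A_\Omega(\Lambda)\ge\langle P_\Lambda,[0,1]^2\rangle=x(\Lambda)+y(\Lambda)=3.
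\]
So $\Lambda_0$ is rigid for $(\Omega,\Omega')$, and Proposition \ref{prop:incl} applies.
\end{proof}

As a consequence, the optimal scaling factor can be computed for any two domains near a
two-sided one.

\begin{corollary}
Let $\Omega_0$ be two-sided. There is $\rho>1$ such that, for all convex regions
$\Omega,\Omega'$ between $\rho^{-1}\Omega_0$ and $\rho\Omega_0$,
\[
\inf\{t\mid X_\Omega\into X_{t\Omega'}\}
=\min\{t\mid\Omega\subset t\Omega'\text{ or }\Omega^*\subset t\Omega'\}.
\]
\end{corollary}

\begin{proof}
Take $\rho=r^{1/3}$ with $r$ as in Theorem \ref{thm:local}. If $t\ge\rho^2$, then
$\Omega\subset t\Omega'$. If $t\le\rho^2$, then $t\Omega'\subset r\Omega_0$, and the theorem
applies to $\Omega$ and $t\Omega'$.
\end{proof}

\section{A family of nonexamples}

When \eqref{eq:two} fails, a small rotation already does better than any inclusion. The
following proposition completes the proof of Theorem \ref{thm:local}.

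\begin{proposition}\label{prop:non}
Suppose that $\Omega_0$ is not two-sided, and let $r>1$. There are convex regions
$\Omega,\Omega'$ between $r^{-1}\Omega_0$ and $r\Omega_0$ such that
$X_\Omega\into X_{\Omega'}$, while $\Omega'$ contains neither $\Omega$ nor $\Omega^*$.
\end{proposition}

\begin{proof}
After a reflection we may assume that $x+y\le b$ on $\Omega_0$, where $b=b_{\Omega_0}$. Let
\[
\Omega=\{(x/r,y)\mid(x,y)\in\Omega_0\}.
\]
Then $r^{-1}\Omega_0\subset\Omega\subset\Omega_0$, the point $(0,b)$ lies in $\Omega$, and
$rx+y\le b$ on $\Omega$. For $z\in X_\Omega$ and real $\alpha,\beta$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:cs}
\pi|\alpha z_1+\beta z_2|^2\le(\alpha^2/r+\beta^2)\,b.
\end{equation}
Consider the unitary map
\[
U_\theta(z_1,z_2)=(z_1\cos\theta-z_2\sin\theta,\ z_1\sin\theta+z_2\cos\theta).
\]
The compact set $X_\Omega$ lies in the interior of $X_{r\Omega_0}$. So we can fix
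$\theta\in(0,\pi/4)$ with $U_\theta(X_\Omega)\subset X_{r\Omega_0}$. Put
$b'=(r^{-1}\sin^2\theta+\cos^2\theta)\,b$, so that $b/r<b'<b$, and let
\[
\Omega'=r\Omega_0\cap[0,b']^2.
\]
This is a convex region containing $r^{-1}\Omega_0$. Applying \eqref{eq:cs} to both
components of $U_\theta$ shows that $U_\theta(X_\Omega)\subset X_{\Omega'}$. Finally,
$\Omega'$ contains neither $(0,b)\in\Omega$ nor $(b,0)\in\Omega^*$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:cube}]
The trapezoid $\Omega_0$ with vertices $(0,0)$, $(1,0)$, $(1,1)$, $(0,2)$ contains
$[0,1]^2$ and is not two-sided. Let $\Omega,\Omega'$ be given by Proposition
\ref{prop:non}. Then \eqref{eq:incl} fails for $r\Omega$ and $r\Omega'$. We have
$[0,1]^2\subset r\Omega$ and $a_{r\Omega'}+b_{r\Omega'}\le3r^2$, and $r>1$ is arbitrary.
\end{proof}

\section{Hutchings' criterion for several generators}

It remains to prove Theorem \ref{thm:ech}. What has to be added to
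\cite[Theorem 1.20]{H16} is that one almost complex structure serves all of $\mathcal F$, so
that curves belonging to different generators can be intersected. We first state the results
from embedded contact homology (ECH) that we use.

Suppose that $X_\Omega$ embeds into the interior of a convex toric domain $X_{\Omega''}$,
and fix $L,\varepsilon>0$. All choices below depend only on the embedding, on $L$ and on
$\varepsilon$.

\begin{itemize}
\item[(F1)] \cite[Lemma 5.4 and Section 6]{H16}. The two boundaries can be perturbed to
nondegenerate contact three-spheres, which bound a symplectic cobordism $W$. On each of
them, the ECH generators of action less than $L$ are identified with generators in the sense
of Section 2. The ECH index is $I$, and the action is within $\varepsilon$ of $A_\Omega$,
respectively $A_{\Omega''}$. A holomorphic current in the completion of $W$, with positive
ends $\Gamma'$ and negative ends $\Gamma$, has ECH index $I(\Gamma')-I(\Gamma)$.

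\item[(F2)] The perturbation and the almost complex structure at the positive end can be
chosen so that every elliptic generator of action less than $L$ is a cycle representing a
nonzero class in ECH. This follows from the combinatorial description of the differential
in \cite[Appendix A]{H16}, which was proved by Choi \cite{Choi}; see also
\cite[Section 1.1]{CN}. It removes the minimality assumption from
\cite[Theorem 1.20]{H16}.

\item[(F3)] \cite[Proposition 4.6 and Section 6]{H16}. Extend this structure to a generic
cobordism-compatible almost complex structure $J$ on the completion of $W$. Let $\Lambda'$
be an elliptic generator of action less than $L$ which represents a nonzero class. Then
there are a generator $\Lambda$ and a $J$-holomorphic current $C_1+\dots+C_n$ from
$\Lambda'$ to $\Lambda$. Here the $C_i$ are embedded irreducible curves, possibly repeated,
and the sum of any subcollection of them has ECH index zero. Each $C_i$ has a positive end
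and does not increase action. If $C_i$ goes from $\Gamma_i'$ to $\Gamma_i$, then
nonnegativity of its genus gives
\[
\kappa(\Gamma_i)\ge\kappa(\Gamma_i')+m(\Gamma_i')-1.
\]

\item[(F4)] \cite[Theorem 5.1]{H09}. If $C$ and $C'$ are distinct, irreducible, somewhere
injective $J$-holomorphic curves, then
\[
I(C+C')\ge I(C)+I(C')+2\,C\cdot C',
\]
where $C\cdot C'\ge0$ is their algebraic intersection number.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:ech}]
Let $I_0$ be the largest index of an element of $\mathcal F$. There are finitely many
generators of index at most $I_0$. So we can choose $r>1$ and $\varepsilon>0$ such that, for
any two of them,
\begin{equation}\label{eq:gap}
A_\Omega(\Gamma)\le rA_{\Omega'}(\Gamma')+2\varepsilon\quad\Longrightarrow\quad
A_\Omega(\Gamma)\le A_{\Omega'}(\Gamma').
\end{equation}
Since $\Omega\preceq\Omega'$, the domain $X_\Omega$ embeds into the interior of
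$X_{\Omega''}$, where $\Omega''=r\Omega'$. Take
\[
L>2\max_{\Lambda'\in\mathcal F}A_{\Omega''}(\Lambda')+4\varepsilon,
\]
and make the choices in (F1), (F2) and (F3) once. By (F2), we can apply (F3) to every
$\Lambda'\in\mathcal F$ with the same $J$. Let $\mathcal R$ be the set of pairs
$(\Gamma',\Gamma)$ formed by the positive and negative ends of all the resulting irreducible
curves.

Each such curve has index zero, so $I(\Gamma)=I(\Gamma')$. Its positive end $\Gamma'$ is a
nonempty factor of an element of $\mathcal F$. Hence $\Gamma'$ is elliptic and, by
\eqref{eq:prod}, $0<I(\Gamma')\le I_0$. In particular $\Gamma$ is nonempty. The action
inequality in (a) follows from (F1), (F3) and \eqref{eq:gap}, and the last inequality in (a)
is part of (F3).

For (b), the full current has index zero, so $I(\Lambda)=I(\Lambda')$. For $i\ne j$ the
currents $C_i$, $C_j$ and $C_i+C_j$ all have index zero. So \eqref{eq:prod} gives
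$Q(\Gamma_i,\Gamma_j)=Q(\Gamma_i',\Gamma_j')$.

For (c), let $C$ and $C'$ be curves realizing the two pairs. They are distinct because their
ends differ. Since $\Gamma_1'$ and $\Gamma_1$ are elliptic, the products
$\Gamma_1'\Gamma_2'$ and $\Gamma_1\Gamma_2$ are generators, and their actions are less than
$L$. Therefore
\begin{align*}
0&\le I(C+C')&&[\text{by (F4)}]\\
&=I(\Gamma_1'\Gamma_2')-I(\Gamma_1\Gamma_2)&&[\text{by (F1)}]\\
&=2Q(\Gamma_1',\Gamma_2')-2Q(\Gamma_1,\Gamma_2)&&[\text{by \eqref{eq:prod} and (a)}].
\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{HRWY}

\bibitem[Cho]{Choi} K. Choi, \emph{Combinatorial embedded contact homology for toric contact
manifolds}, J. Symplectic Geom. 14 (2016).

\bibitem[CN]{CN} K. Christianson and J. Nelson, \emph{Symplectic embeddings of
four-dimensional polydisks into balls}, Algebr. Geom. Topol. 18 (2018).

\bibitem[CHLS]{CHLS} K. Cieliebak, H. Hofer, J. Latschev and F. Schlenk, \emph{Quantitative
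symplectic geometry}, in Dynamics, ergodic theory, and geometry, MSRI Publ. 54 (2007).

\bibitem[CG]{CG} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric
domains into convex ones}, J. Differential Geom. 112 (2019).

\bibitem[DGRZ]{DGRZ} J. Dardennes, J. Gutt, V. G. B. Ramos and J. Zhang, \emph{Coarse
distance from dynamically convex to convex}, arXiv:2308.06604.

\bibitem[FM]{FM} D. Frenkel and D. M\"uller, \emph{Symplectic embeddings of 4-dimensional
ellipsoids into cubes}, J. Symplectic Geom. 13 (2015).

\bibitem[GZ]{GZ} Y. Guggisberg and F. Ziltener, \emph{Recognition of objects through
symplectic capacities}, Differential Geom. Appl. 84 (2022).

\bibitem[GPR]{GPR} J. Gutt, M. Pereira and V. G. B. Ramos, \emph{Cube normalized symplectic
capacities}, arXiv:2208.13666.

\bibitem[HZ]{HZ} R. Hind and J. Zhang, \emph{The shape invariant and Banach--Mazur
geometry}, arXiv:2611.40449.

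\bibitem[H09]{H09} M. Hutchings, \emph{The embedded contact homology index revisited}, in
New perspectives and challenges in symplectic field theory, CRM Proc. Lecture Notes 49
(2009).

\bibitem[H11]{H11} M. Hutchings, \emph{Quantitative embedded contact homology},
J. Differential Geom. 88 (2011).

\bibitem[H16]{H16} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016).
Theorem 1.20 is numbered 1.19 in some versions.

\bibitem[H22]{H22} M. Hutchings, \emph{ECH capacities and the Ruelle invariant}, J. Fixed
Point Theory Appl. 24 (2022).

\bibitem[H]{Hgen} M. Hutchings, preprint on symplectomorphisms between generic open convex
toric domains in $\R^4$. Cited from memory, and not used in any proof.

\bibitem[HRWY]{HRWY} M. Hutchings, A. Roy, M. Weiler and Y. Yao, \emph{Anchored symplectic
embeddings}, arXiv:2407.08512.

\bibitem[KL]{KL} E. Kerman and Y. Liang, \emph{On symplectic capacities and their blind
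spots}, J. Topol. Anal.

\bibitem[MST]{MST} M. Miranda, P. A. S. Salom\~ao and J. Trejos, \emph{Obstructions to
symplectic embeddings between toric domains}, arXiv:2608.27905.

\bibitem[Sch]{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second
edition, Cambridge University Press (2014).

\end{thebibliography}

\end{document}
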